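\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}\!\left({#1}\right)}}
\newcommand{\PL}{\ensuremath{\mathsf{PL}}}
\newcommand{\la}{\leftarrow}

\newtheorem{thrm}{Theorem}
\newtheorem{lemm}[thrm]{Lemma}

\begin{document}

\begin{frontmatter}

\title{A Window Algorithm for \mbox{Minimum Palindromic Factorization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that a minimum palindromic factorization of a
  string of length $n$ can be found in $\Oh{n\log n}$ time and $\Oh{n}$
  space. The proof uses no periodicity. The palindromes that fill at least
  half of a fixed window obey a one-line recurrence, and $\Oh{\log n}$
  windows per position account for all palindromes of length at least two.
  We also show that one further lemma makes the algorithm online, with
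  $\Oh{\log j}$ worst-case time for the $j$th character.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

A palindrome is a string $x$ that equals its reverse $x^R$. The
\emph{palindromic length} of a string is the least number of palindromes
whose concatenation is that string. For example, $aabab=aa\cdot bab$ has
palindromic length two. Given $S[1..n]$, let $\PL[j]$ be the palindromic
length of $S[1..j]$, and let $P_j$ be the set of positions $i\le j$ such that
$S[i..j]$ is a palindrome. Then $\PL[0]=0$ and, by considering the last
factor,
\begin{equation}
\label{eq:pl}
  \PL[j] = 1+\min\{\PL[i-1] : i\in P_j\}\qquad(1\le j\le n).
\end{equation}
We call the computation of $\PL[j]$ \emph{round $j$}. The difficulty is that
the sets $P_j$ can have quadratic total size, as they do for $S=a^n$.

Fici, Gagie, K\"arkk\"ainen and Kempa~\cite{FGKK14} and, independently, I,
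Sugimoto, Inenaga, Bannai and Takeda~\cite{ISIBT14} showed how to
evaluate~\eqref{eq:pl} in $\Oh{n\log n}$ time and $\Oh{n}$ space. Kosolobov,
Rubinchik and Shur~\cite{KRS15} used a related method to recognize products
of $k$ palindromes. Rubinchik and Shur~\cite{RS18} obtained a shorter
$\Oh{n\log n}$-time program, the simplest we know of, on top of their
eertree data structure. Borozdin, Kosolobov, Rubinchik and Shur~\cite{BKRS17}
reached linear time on the word RAM by adding bit compression and lookup
tables; see also~\cite{RS20}.

All of these algorithms divide $P_j$ into series of palindromes with a common
period. One must then prove that there are $\Oh{\log j}$ series, keep track
of the series as $j$ grows, and show that a value saved for a series in an
earlier round is the right one and is still in place when it is needed.
In~\cite{FGKK14} this takes nine lemmas. The eertree takes care of the second
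task, once it has been built, but the first and third remain.

In this paper we prove the theorem of Fici et al.~\cite[Theorem~10]{FGKK14}
without series. We group the palindromes by a family of windows that does not
depend on the characters of $S$. The logarithm is then just the number of
window sizes, groups are never split or merged, and a window never overwrites
a value it has saved. Like the original, the algorithm is deterministic and
compares characters only for equality. The proof occupies
Sections~\ref{sec:window} and~\ref{sec:factorization}.

The one result we quote is Manacher's algorithm~\cite{Man75,ABG95}. Call
$i+j$ the \emph{center} of $S[i..j]$. In $\Oh{n}$ time and space, using only
equality tests on characters, that algorithm finds the length of the longest
palindrome at every center. Afterwards we can test in constant time whether
$S[i..j]$ is a palindrome, by comparing $j-i+1$ with the length recorded for
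$i+j$. Section~\ref{sec:online}, which is not needed for the main theorem,
removes even this tool and recovers the online guarantee of~\cite{FGKK14}.

Several ingredients come from earlier work. Reusing a minimum from $d$ rounds
ago, where $d$ is a gap in $P_j$, is the idea of~\cite{FGKK14,ISIBT14}, and
our Lemma~\ref{lemm:recurrence} plays the part of~\cite[Lemma~8]{FGKK14}.
Lemma~\ref{lemm:occurrences} is the familiar comparison of strings through
two overlapping pieces of fixed length, which goes back to Karp, Miller and
Rosenberg~\cite{KMR72}; Crochemore and Rytter~\cite{CR91} applied that method
to palindromes. Blocks or windows of geometrically growing size have been
used to detect palindromes, e.g., in~\cite{ABG95,ABIS26}. Our stack of
centers is a reduced form of the list in the palindromic iterator
of~\cite{KRS15}. What we add is the observation that inside a window the
recurrence holds for the whole set of long palindromes, so that no series
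need be identified.

\section{Long Palindromes in a Window}
\label{sec:window}

In this section we fix an integer $L\ge1$, the \emph{threshold}, and a
\emph{window} $S[b..e]$ of length at most $2L$. A palindrome is \emph{long}
if it lies in the window and has length at least $L$. The window is
\emph{active} in round $j$ if $b+L-1\le j\le e$. For such $j$, let
\[
  Q_j = P_j\cap[b..j-L+1]
  \qquad\text{and}\qquad
  F[j]=\min\{\PL[i-1] : i\in Q_j\},
\]
where $\min\emptyset=\infty$. Thus $Q_j$ holds the starting positions of the
long palindromes ending at $j$, and $F[j]$ is their contribution to the
minimum in~\eqref{eq:pl}. Our goal is to compute $F[j]$ in constant amortized
time.

The set $Q_j$ is determined by the string $K_j=(S[j-L+1..j])^R$.

\begin{lemm}
\label{lemm:occurrences}
$Q_j$ is the set of starting positions of the occurrences of $K_j$ that lie
within $S[b..j]$.
\end{lemm}

\begin{proof}
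For $b\le i\le j-L+1$, the length of $S[i..j]$ is between $L$ and $2L$. Its
first $L$ characters and its last $L$ characters therefore cover it, so it is
a palindrome iff the former are the reverse of the latter.
\end{proof}

The next lemma is the heart of the proof; see Figure~\ref{fig:recurrence}.

\begin{lemm}
\label{lemm:recurrence}
If $i-d<i$ are the two largest elements of $Q_j$, then the window is active
in round $j-d$ and $Q_j=Q_{j-d}\cup\{i\}$.
\end{lemm}

\begin{proof}
The palindrome $x=S[i..j]$ is a suffix of the palindrome $S[i-d..j]$, so it
is also a prefix of it. Hence $S[i-d..j-d]=x$ is a long palindrome, the
window is active in round $j-d$, and $i-d\in Q_{j-d}$. By
Lemma~\ref{lemm:occurrences}, both $K_{j-d}$ and $K_j$ occur at $i-d$, so they
are equal. By the same lemma, $Q_{j-d}$ then consists of the elements of
$Q_j$ that are at most $j-d-L+1$. These include $i-d$, and so they include
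every element of $Q_j$ other than $i$.
\end{proof}

\begin{figure}[t]
  \centering\small
  \begin{tikzpicture}[scale=0.45]
    \draw[fill=gray!10] (0,0) rectangle (20,1);
    \node at (10,0.5) {window of length at most $2L$};
    \draw[fill=gray!10] (6,-1.4) rectangle (18,-0.4);
    \node at (12,-0.9) {$x$};
    \draw[fill=gray!10] (3,-2.8) rectangle (15,-1.8);
    \node at (9,-2.3) {$x$};
    \draw[dashed] (3,-4.2) rectangle (13,-3.2);
    \node at (8,-3.7) {$K_j=K_{j-d}$};
    \node[above] at (0.2,1) {$b$};
    \node[above] at (3.2,1) {$i-d$};
    \node[above] at (6.2,1) {$i$};
    \node[above] at (14.8,1) {$j-d$};
    \node[above] at (17.8,1) {$j$};
    \node[above] at (19.8,1) {$e$};
    \draw[dotted] (3,0) -- (3,-3.2);
    \draw[dotted] (6,0) -- (6,-0.4);
    \draw[dotted] (15,0) -- (15,-1.8);
    \draw[dotted] (18,0) -- (18,-0.4);
  \end{tikzpicture}
  \caption{Proof of Lemma~\ref{lemm:recurrence}: long palindromes starting at
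    $i-d$ end at both $j-d$ and $j$, so these two rounds look for the same
    string of length $L$.}
  \label{fig:recurrence}
\end{figure}

For example, in the window $S[1..12]=(ab)^6$ with $L=6$ we have
$K_{11}=K_9=ababab$, $Q_{11}=\{1,3,5\}$ and $Q_9=\{1,3\}$. The bound on the
window's length is essential: for $aabaa$ and $L=1$ we would get
$Q_5=\{1,4,5\}$ but $Q_4=\{2,4\}$.

By Lemma~\ref{lemm:recurrence},
\begin{equation}
\label{eq:f}
  F[j]=
  \begin{cases}
    \infty & \text{if } Q_j=\emptyset,\\
    \PL[i-1] & \text{if } Q_j=\{i\},\\
    \min(\PL[i-1],\,F[j-d]) & \text{if } Q_j=\{\dots<i-d<i\}.
  \end{cases}
\end{equation}
It remains to find the two largest elements of $Q_j$, or all of its elements
if there are fewer than two.

\begin{lemm}
\label{lemm:stack}
Given a constant-time palindrome test, the two largest elements of $Q_j$ can
be found for successive active rounds $j$ in constant amortized time per
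round and $\Oh{L}$ space.
\end{lemm}

\begin{proof}
We keep a stack of centers, initially empty. In round $j$ we push $2j-L$ and
then $2j-L+1$. The stack is thus increasing from bottom to top, and by round
$j$ we have pushed all of $[2b+L-2..2j-L+1]$, which includes $i+j$ for every
$i\in Q_j$.

Call a pushed center $c$ \emph{dead} in round $j$ if $c-j\notin Q_j$, that
is, if $c-j<b$ or $S[c-j..j]$ is not a palindrome. This can be tested in
constant time. A dead center stays dead, since extending a non-palindrome by
one character at each end gives a non-palindrome. In each round, as long as
one of the top two entries is dead, we delete it. Only dead centers are ever
deleted, so the top two remaining entries, minus $j$, are the two largest
elements of $Q_j$. There are two pushes per round, at most $L+1$ active
rounds, and at most one deletion per push.
\end{proof}

\section{Factorization}
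\label{sec:factorization}

In this section we choose the windows. The \emph{block lengths} are the
numbers $1,2,3,5,8,12,\dots$, where $w$ is followed by $\lceil 3w/2\rceil$.
For each block length $w$ and each integer $a\ge0$ with $(a+2)w\le n$, we
take the window
\[
  S[aw+1..\min((a+4)w,\,n)]\qquad\text{with threshold } L=2w.
\]
It is active in round $j\le n$ iff $(a+2)w\le j\le(a+4)w$. So in round $j$
there are at most three active windows for each block length $w\le j/2$, and
none for larger block lengths. That makes $\Oh{\log j}$ windows, which we can
list in $\Oh{\log j}$ time.

\begin{lemm}
\label{lemm:cover}
Let $S[i..j]$ be a palindrome of length $\ell\ge2$, and let $w$ be the largest
block length with $2w\le\ell$. Then $S[i..j]$ is long in a window of block
length $w$.
\end{lemm}

\begin{proof}
By the choice of $w$ we have $\ell<2\lceil 3w/2\rceil\le 3w+1$, so
$2w\le\ell\le3w$. Take $a$ with $aw<i\le(a+1)w$. Then $j=i+\ell-1$ satisfies
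$(a+2)w\le j<(a+4)w$.
\end{proof}

The algorithm, shown in Figure~\ref{fig:algorithm}, runs the procedure of
Section~\ref{sec:window} in every active window and takes the best result.

\begin{figure}[t]
\begin{tabbing}
00: \=\qquad\=\qquad\=\qquad\=\kill
\textbf{Algorithm} \texttt{Window-length}($S[1..n]$)\\
1:\>run Manacher's algorithm on $S$; \ $\PL[0]\la0$\\
2:\>\textbf{for} $j\la1$ \textbf{to} $n$ \textbf{do}\\
3:\>\>$\PL[j]\la\PL[j-1]+1$\\
4:\>\>\textbf{foreach} window active in round $j$ \textbf{do}\\
5:\>\>\>push $2j-L$ and then $2j-L+1$ onto $C$\\
6:\>\>\>\textbf{while} one of the top two entries of $C$ is dead
        \textbf{do} delete it\\
7:\>\>\>$F[j]\la\infty$\\
8:\>\>\>\textbf{if} $|C|\ge1$ \textbf{then} $F[j]\la\PL[c_1-j-1]$\\
9:\>\>\>\textbf{if} $|C|\ge2$ \textbf{then}
        $F[j]\la\min(F[j],\,F[j-(c_1-c_2)])$\\
10:\>\>\>$\PL[j]\la\min(\PL[j],\,F[j]+1)$\\
11:\>\textbf{return} $\PL[n]$
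\end{tabbing}
\caption{The window algorithm. Each window has its own threshold $L$, its own
  initially empty stack $C$, and its own array $F$ indexed by its active
  rounds. The top entry of $C$ is $c_1$ and the entry below it is $c_2$.}
\label{fig:algorithm}
\end{figure}

\begin{thrm}
\label{thrm:main}
Given a string of length $n$, we can compute its palindromic length, and a
factorization into that many palindromes, in $\Oh{n\log n}$ time and $\Oh{n}$
space.
\end{thrm}

\begin{proof}
By Lemma~\ref{lemm:cover}, $P_j$ is the union of $\{j\}$ and the sets $Q_j$ of
the active windows. These sets may overlap, which does not affect a minimum.
Lines 5--6 are the procedure of Lemma~\ref{lemm:stack}. By induction on $j$,
lines 7--9 therefore evaluate~\eqref{eq:f}, and lines 3 and~10
evaluate~\eqref{eq:pl}.

Each round has $\Oh{\log n}$ active windows, and each of them takes constant
amortized time. A window of block length $w$ needs $\Oh{w}$ space, and only
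while it is active, so three reusable work areas per block length suffice.
The block lengths grow geometrically, so these areas have total size
$\Oh{n}$.

To obtain a factorization, we record with each finite $F[j]$ and each
$\PL[j]$, $j\ge1$, a position $i$ attaining the minimum. If $i$ is recorded
with $\PL[n]$, we output $S[i..n]$ as the last factor and continue from
$\PL[i-1]$.
\end{proof}

\section{Online Computation}
\label{sec:online}

Fici et al.\ note that their algorithm is online and spends $\Oh{\log j}$
time on $S[j]$ in the worst case. In this section we obtain the same
guarantee by replacing Manacher's algorithm and the stacks. We need one more
fact about a single window. It is a form of~\cite[Lemmas~4--6]{FGKK14}, but
here it follows directly from Lemma~\ref{lemm:occurrences}.

\begin{lemm}
\label{lemm:progression}
If $p<q<r$ are consecutive elements of $Q_j$, then $q-p=r-q$ and
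$S[q-1]=S[r-1]$.
\end{lemm}

\begin{proof}
The palindrome $x=S[r..j]$ is a suffix, and hence a prefix, of the palindrome
$S[q..j]$. Reflecting its occurrence at $q$ in the palindrome $S[p..j]$ gives
an occurrence at $p+r-q$. Since $x$ begins with $K_j$,
Lemma~\ref{lemm:occurrences} gives $p+r-q\in Q_j$. This position lies
strictly between $p$ and $r$, so it is $q$. Let $d=q-p=r-q$. Then $d\le L$,
because $Q_j\subseteq[b..b+L]$. As $K_j$ occurs at $p$ and at $q$, both
$S[q-1]$ and $S[r-1]$ equal $K_j[d]$.
\end{proof}

The \emph{summary} of $Q_j$ consists of its two largest elements and its
smallest element, as far as they exist. By Lemma~\ref{lemm:progression},
$Q_j$ is an arithmetic progression, so its summary lets us test membership in
constant time.

\begin{thrm}
The computation of Theorem~\ref{thrm:main} can be done online, in
$\Oh{\log j}$ worst-case time for round $j$ and $\Oh{n}$ space overall.
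\end{thrm}

\begin{proof}
Whether a window is active in round $j$ does not depend on $n$, and its
arrays need no initialization. By~\eqref{eq:f}, it is thus enough to compute
the summary of $Q_j$ for each active window in constant time from the
summaries of round $j-1$, which we keep until round $j$ ends. In a window's
first active round we take $Q_{j-1}=\emptyset$.

Consider first the positions $i\le j-L-1$. Such a position is in $Q_j$ iff
$i+1\in Q_{j-1}$, $i\ge b$ and $S[i]=S[j]$. By Lemma~\ref{lemm:progression},
the elements $i+1$ of $Q_{j-1}$ other than the smallest either all pass this
test or all fail it. Hence the two largest elements that pass are in the
summary of $Q_{j-1}$, and three tests find them.

The only other candidates are $i=j-L$ and $i=j-L+1$. Such a position is in
$Q_j$ iff $i\ge b$, $S[i]=S[j]$ and $y=S[i+1..j-1]$ is a palindrome. If the
window has block length $w$, then $|y|$ is $2w-1$ or $2w-2$. For $w=1$ we have
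$|y|\le1$, so $y$ is a palindrome. Otherwise the largest block length $w'$ with
$2w'\le|y|$ is the one preceding $w$. By Lemma~\ref{lemm:cover}, $y$ is then a
palindrome iff $i+1$ belongs to the set $Q_{j-1}$ of one of the at most three
windows of block length $w'$ that were active in round $j-1$. Their summaries
decide this.

We now have the two largest elements of $Q_j$. If $|Q_j|\le1$, the summary is
complete. Otherwise $\min Q_j=\min Q_{j-d}$ with $d$ as in
Lemma~\ref{lemm:recurrence}, and we read this value from a second array kept
alongside $F$.
\end{proof}

Both versions of the algorithm visit every active window, and so they take
$\Theta(n\log n)$ time on every input. They match the worst-case bounds
of~\cite{FGKK14}, but not the linear average time of the algorithm given
there.

\end{document}
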